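\documentclass{article}
\title{Geometric random graphs on circles via homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cB}{\overline{B}}

\begin{document}

\maketitle

\begin{abstract}
  Take a dense countable set in a circle of circumference $L$, and join each pair of points at distance less than $1$ independently with probability $p$.
  Angel and Spinka proved that two independent graphs of this kind are almost surely non-isomorphic when $L>2$ is irrational, and almost surely isomorphic when $L$ is rational and the vertex sets are generic.
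  We give a short proof of their theorem.
  For $L>2$, a compactness argument extends every graph isomorphism to a homeomorphism of the circle that preserves unit balls.
  For irrational $L$ such a homeomorphism is an isometry, while for rational $L$ there are enough of them to build an isomorphism one vertex at a time.
\end{abstract}

\section{Introduction and main results}

If every pair in a countably infinite set is joined independently with probability $p\in(0,1)$, then the outcome is almost surely one and the same graph up to isomorphism.
This was discovered by Erd\H{o}s and R\'enyi~\cite{ER}, and the graph is named after Rado, who constructed it explicitly~\cite{Rado}.

Bonato and Janssen~\cite{BJ} asked what becomes of this phenomenon when the vertices form a dense countable set in a metric space, and only pairs at distance less than $1$ may be joined.
They showed that uniqueness survives for generic sets in $(\R^d,\ell_\infty)$ and fails in the Euclidean plane.
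Balister, Bollob\'as, Gunderson, Leader and Walters~\cite{BBGLW} proved that it fails for generic sets in every other finite-dimensional normed space; see~\cite{BWZ,WTL} for recent work in infinite dimensions.
Angel and Spinka~\cite{AS} found that on a circle both behaviours occur, depending on the arithmetic of the circumference.
The purpose of this paper is to give a simpler proof of their result.

\medbreak

Write $\bbS_L:=\R/L\Z$, equipped with the arc-length metric.
For a dense countable $S\subset\bbS_L$ and $p\in(0,1)$, the random graph $G_{L,S,p}$ has vertex set $S$; each pair of distinct vertices at distance less than $1$ is an edge with probability $p$, independently, and there are no other edges.
When $L=\ell/m$ in lowest terms, $S$ is called \textbf{integer-distance-free} if the distance between two distinct points of $S$ is never a multiple of $1/m$.

\begin{thm}[{\cite[Theorem~1.3]{AS}}]\label{thm:main}
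  Fix $L\ge2$, dense countable sets $S,S'\subset\bbS_L$ and $p,p'\in(0,1)$, and sample $G=G_{L,S,p}$ and $G'=G_{L,S',p'}$ independently.
  \begin{enumerate}
  \item If $L$ is irrational, then $G\not\cong G'$ almost surely.
  \item If $L$ is rational and both $S$ and $S'$ are integer-distance-free, then $G\cong G'$ almost surely.
  \end{enumerate}
\end{thm}

The same argument also gives their result that, in the irrational case, the graph remembers its vertex set.

\begin{thm}[{\cite[Theorem~1.4]{AS}}]\label{thm:S}
  Let $L>2$ be irrational.
  If $G_{L,S,p}$ and $G_{L,S',p'}$ are isomorphic with positive probability under some coupling, then an isometry of $\bbS_L$ maps $S$ onto $S'$.
\end{thm}

Most of the work in~\cite{AS} goes into part~(1).
There, the arc between two adjacent vertices is first described in terms of the graph, by separate arguments for $L\ge3$ and for $2<L<3$.
This is used to define directed motion and winding numbers for paths, and distances are then read off from the lengths of shortest paths with given winding numbers.
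We use none of these steps.
Instead, given an isomorphism $f$ and any point $x$ of the circle, we observe that $f$ sends the vertices in the open unit ball around $x$ into some closed unit ball, and we let $F(x)$ be the centre of that ball.
One argument, valid for all $L>2$, shows that $F$ is a homeomorphism which extends $f$ and preserves unit balls.
Part~(1) then follows by looking at the endpoints of these balls.

For part~(2) we use the back-and-forth method, as do~\cite{BJ,AS}.
The only change is that each finite partial isomorphism is carried by a homeomorphism of the whole circle.
This removes the comparisons of integer and fractional parts, and the cases that come with them.

Several ingredients come from earlier work.
The extension property of Section~\ref{sec:def} is a form of the geometric existential closure of Bonato and Janssen~\cite{BJ}.
The fact that finitely many vertices in an open unit ball have a common neighbour is also the starting point of the recovery of arcs in~\cite{AS}.
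The plan of extending an isomorphism continuously to the whole space, and then examining the extreme points of the unit ball, is that of Balister et al.~\cite{BBGLW} for normed spaces.
Their extension relies on graph distances, which say little on a short circle: for $L<4$ any two vertices have a common neighbour.
Homeomorphisms commuting with a translation also appear in~\cite{BBGLW}, as the basic step-isometries of $\R$.
Ben-Neria, Kaplan and Zou~\cite[Section~2]{BKZ} gave a second proof of part~(2), through quantifier elimination and the Ryll-Nardzewski theorem, and showed that for $L>4$ the circular order is first-order definable in the graph, with parameters.
Finally, de Boer, Buys and Zuiddam~\cite[Theorem~5.6]{BBZ} proved a rigidity theorem related to Corollary~\ref{cor:isometry}, for the deterministic graph on the entire circle in which all nearby pairs are joined.
None of these results is assumed below.

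\section{Definitions and notation}\label{sec:def}

The distance between $x,y\in\bbS_L$ is denoted by $\|x-y\|$, and the open and closed unit balls by
\[ B(x):=\{y:\|y-x\|<1\}, \qquad \cB(x):=\{y:\|y-x\|\le1\}. \]
Throughout, $L\ge2$, so that $B(x)$ is the open arc of length $2$ with midpoint $x$.
The sets $S$ and $S'$ are always dense countable subsets of $\bbS_L$.
We write $N_G(v)$ for the set of neighbours of $v$ in a graph $G$.

Let $G$ be a graph on $S$.
For disjoint finite sets $A,C\subset S$, let $W_G(A,C)$ be the set of vertices outside $A\cup C$ that are adjacent to all of $A$ and to none of $C$.
We say that $G$ has the \textbf{extension property} if, for all such $A$ and $C$,
\begin{equation}\label{eq:ext}
  W_G(A,C) \quad\text{is a dense subset of the open set}\quad \bigcap_{a\in A}B(a).
\end{equation}
The intersection may be empty, and it is the whole circle when $A=\emptyset$.
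In particular, taking $A=\{v\}$ and $C=\emptyset$ shows that $N_G(v)$ is a dense subset of $B(v)$.
Let $\cG_{L,S}$ be the family of graphs on $S$ with the extension property.
The following lemma is standard (compare~\cite{BJ} and~\cite[Lemma~2.1]{AS}).

\begin{lemma}\label{lem:ext}
  For every $p\in(0,1)$, the graph $G=G_{L,S,p}$ almost surely belongs to $\cG_{L,S}$.
\end{lemma}

\begin{proof}
  The inclusion in~\eqref{eq:ext} holds because adjacent vertices are at distance less than $1$.
  For density, fix $A$, $C$ and a non-empty open arc $I\subset\bigcap_{a\in A}B(a)$ with endpoints in $S$.
  Each of the infinitely many vertices in $I\setminus(A\cup C)$ lies in $W_G(A,C)$ with probability at least $p^{|A|}(1-p)^{|C|}$.
  These events are independent, so almost surely one of them occurs.
  There are only countably many triples $(A,C,I)$, and the lemma follows.
\end{proof}

\section{Extending isomorphisms and non-isomorphism for irrational $L$}

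This section contains the proofs of Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:S}.
Both rest on the following proposition, in which $L$ may be rational or irrational.

\begin{prop}\label{prop:homeo}
  Let $L>2$, $G\in\cG_{L,S}$ and $G'\in\cG_{L,S'}$.
  Every isomorphism $f\colon S\to S'$ from $G$ to $G'$ extends to a homeomorphism $F$ of $\bbS_L$ such that
  \[ F(\cB(x))=\cB(F(x)) \qquad\text{for all }x\in\bbS_L. \]
\end{prop}

We first derive its consequences.

\begin{cor}\label{cor:isometry}
  If in addition $L$ is irrational, then $F(x)=c+\sigma x$ for some $c\in\bbS_L$ and $\sigma\in\{\pm1\}$.
\end{cor}

\begin{proof}
  The homeomorphism $F$ maps the two endpoints of the arc $\cB(x)$ to those of $\cB(F(x))$, that is,
  \[ \{F(x-1),F(x+1)\}=\{F(x)-1,F(x)+1\}. \]
  Thus $F(0)=c$ and $F(1)=c+\sigma$ for some $c$ and $\sigma\in\{\pm1\}$, and induction gives $F(n)=c+\sigma n$ for all integers $n\ge0$.
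  Since $L$ is irrational, these integers are dense in $\bbS_L$, and the claim follows by continuity.
\end{proof}

Theorem~\ref{thm:S} is immediate from this and Lemma~\ref{lem:ext}.
To obtain Theorem~\ref{thm:main}(1), it remains to rule out the isometries, which is done as in~\cite{AS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
  Note that $L>2$, as $L$ is irrational.
  By Lemma~\ref{lem:ext} and Corollary~\ref{cor:isometry}, almost surely every isomorphism from $G$ to $G'$ is the restriction of a map $\varphi(x)=c+\sigma x$ with $\varphi(S)=S'$.
  Fix $v\in S$.
  Such a map is determined by $\sigma$ and $\varphi(v)\in S'$, so there are countably many of them, and it suffices to treat a single $\varphi$.
  For each of the infinitely many $u\in S\cap B(v)$ other than $v$, the event that $\{u,v\}$ is an edge of $G$ while $\{\varphi(u),\varphi(v)\}$ is not an edge of $G'$ has probability $p(1-p')$.
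  These events are independent, so almost surely one of them occurs, and then $\varphi$ is not an isomorphism.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:homeo}}

Since $L>2$, a closed unit ball is a proper arc of length $2$.
It therefore contains no other closed unit ball, and it determines its centre.
Taking closures, we see that
\begin{equation}\label{eq:centre}
  \text{if $\cB(y)$ contains a dense subset of $B(x)$, then $y=x$.}
\end{equation}

\paragraph{Step 1.}
\emph{For every $x\in\bbS_L$ there is a point $y\in\bbS_L$ such that}
\begin{equation}\label{eq:F}
  f(S\cap B(x))\subset\cB(y).
\end{equation}

Let $A\subset S\cap B(x)$ be finite.
The set $\bigcap_{a\in A}B(a)$ contains $x$, so by~\eqref{eq:ext} some vertex $w$ is adjacent in $G$ to all of $A$.
Then $f(w)$ is adjacent in $G'$ to all of $f(A)$, and so lies in $\bigcap_{a\in A}\cB(f(a))$.
By compactness, the balls $\cB(f(a))$ with $a\in S\cap B(x)$ have a common point $y$, and this is~\eqref{eq:F}.

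For each $x$, choose such a point and call it $F(x)$.
In the same way, choose for each $y$ a point $F'(y)$ with $f^{-1}(S'\cap B(y))\subset\cB(F'(y))$.

\paragraph{Step 2.}
\emph{The maps $F$ and $F'$ are inverse to each other, and $F(x)$ is the only $y$ satisfying~\eqref{eq:F}.}
\smallskip

Suppose that $x$ and $y$ satisfy~\eqref{eq:F}.
As $\cB(y)\setminus B(y)$ consists of two points, all but at most two vertices $v\in S\cap B(x)$ have $f(v)\in B(y)$, and hence $v\in\cB(F'(y))$.
These vertices are dense in $B(x)$, so $F'(y)=x$ by~\eqref{eq:centre}.
In particular, $F'\circ F$ is the identity, and by symmetry so is $F\circ F'$.
Finally, $F'(y)=x$ now gives $y=F(x)$.

\paragraph{Step 3.}
\emph{The map $F$ is a homeomorphism.}
\smallskip

Let $x_n\to x$, and let $y$ be any subsequential limit of $F(x_n)$.
Each $v\in S\cap B(x)$ lies in $B(x_n)$ for all large $n$, so $\|f(v)-F(x_n)\|\le1$ for these $n$, and hence $\|f(v)-y\|\le1$.
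Thus $y$ satisfies~\eqref{eq:F}, and $y=F(x)$ by Step~2.
As the circle is compact, $F(x_n)\to F(x)$.
So $F$ is continuous, and by symmetry so is $F'$.

\paragraph{Step 4.}
\emph{The map $F$ extends $f$ and preserves closed unit balls.}
\smallskip

Let $v\in S$.
Since $N_G(v)\subset S\cap B(v)$, the ball $\cB(F(v))$ contains $f(N_G(v))=N_{G'}(f(v))$, which is dense in $B(f(v))$.
By~\eqref{eq:centre}, $F(v)=f(v)$.
Now~\eqref{eq:F} reads $F(S\cap B(x))\subset\cB(F(x))$, and continuity gives $F(\cB(x))\subset\cB(F(x))$.
The same statement for $F'$ at the point $F(x)$ is the reverse inclusion. \qed

\section{Building an isomorphism for rational $L$}

By Lemma~\ref{lem:ext}, part~(2) of Theorem~\ref{thm:main} reduces to the following deterministic statement.

\begin{prop}\label{prop:iso}
  Let $L\ge2$ be rational and let $S$ and $S'$ be integer-distance-free.
  Then any $G\in\cG_{L,S}$ and $G'\in\cG_{L,S'}$ are isomorphic.
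\end{prop}

Write $L=\ell/m$ in lowest terms.
The rotation $x\mapsto x+\frac1m$ has finite orbits, and a set is integer-distance-free exactly when it meets each orbit at most once.
Let $H$ be the group of orientation-preserving homeomorphisms of $\bbS_L$ that commute with this rotation.
Every $h\in H$ also commutes with the rotation by $1$, so it maps the arcs $(x-1,x]$ and $[x,x+1)$ onto the corresponding arcs at $h(x)$.
Hence
\begin{equation}\label{eq:balls}
  h(B(x))=B(h(x)) \qquad\text{for all }h\in H\text{ and }x\in\bbS_L.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
  Call an isomorphism between finite induced subgraphs of $G$ and $G'$ \textbf{admissible} if it is the restriction of an element of $H$.
  The empty map is admissible.
  We show that an admissible map can be extended, admissibly, so that its domain includes any given vertex of $G$.
  Passing to inverses gives the same for its range and any given vertex of $G'$.
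  Alternating these two operations along enumerations of $S$ and $S'$ produces an increasing sequence of admissible maps, whose union is an isomorphism from $G$ to $G'$.

  So let $h\in H$ restrict to an admissible map with domain $D$, and let $s\in S\setminus D$.
  Since $S$ is integer-distance-free, $s\notin D+\frac1m\Z$, and so $h(s)$ lies outside the finite set $h(D)+\frac1m\Z$.
  Choose an open arc $I\ni h(s)$ of length less than $\frac1m$ that avoids this set.

  Let $A:=D\cap N_G(s)$ and $C:=D\setminus A$.
  For each $a\in A$ we have $s\in B(a)$, and so $h(s)\in B(h(a))$ by~\eqref{eq:balls}.
  Thus $I$ meets $\bigcap_{a\in A}B(h(a))$, and the extension property of $G'$ provides a vertex
  \[ s'\in I\cap W_{G'}(h(A),h(C)). \]
  By this choice, extending $h|_D$ by $s\mapsto s'$ gives an isomorphism of induced subgraphs.

  To see that it is admissible, take an increasing homeomorphism of $I$ that sends $h(s)$ to $s'$, copy it to each of the disjoint arcs $I+\frac km$ with $0\le k<\ell$, and extend it by the identity elsewhere.
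  The result is an element $g\in H$ that fixes $h(D)$ pointwise.
  Then $g\circ h\in H$ agrees with $h$ on $D$ and sends $s$ to $s'$, as required.
\end{proof}

\end{document}
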